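\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\udim}{\underline{\mathrm{dim}}}
\newcommand{\uDim}{\underline{\mathrm{Dim}}}
\newcommand{\usum}{\underline{\mathrm{sum}}}
\newcommand{\uSum}{\underline{\mathrm{Sum}}}
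\newcommand{\Ind}{\mathrm{Ind}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Discreteness via truncation]{A short proof of the equivalence of two discretenesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ST-triple $(\cc,\cd,M)$, Yao and Yang proved that $\cc$ is discrete with respect to the silting object $M$ exactly when $\cd$ is discrete with respect to the associated $t$-structure. We give a shorter proof, valid over any field, in which both implications are read off from the truncation functors of the $t$-structure.
\end{abstract}

\maketitle

\section{Introduction}

Vossieck \cite{V} called a finite-dimensional algebra derived-discrete if its bounded derived category has only finitely many indecomposable objects with prescribed cohomology dimension vectors. Broomhead, Pauksztello and Ploog \cite{BPP} carried this idea over to triangulated categories in two ways, measuring an object either by a bounded $t$-structure or by a silting object.

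Both measurements are available in an ST-triple $(\cc,\cd,M)$ of Adachi, Mizuno and Yang \cite{AMY}. Here $M$ is a silting object of $\cc$, and it determines a bounded $t$-structure on $\cd$, with heart $\cd^0$. The purpose of this note is to give a simpler proof of the following theorem of Yao and Yang \cite[Theorem 4.1]{YY}.

\begin{theorem*}[\ref{thm:main}]
For every ST-triple $(\cc,\cd,M)$, the $M$-discreteness of $\cc$ is equivalent to the $\cd^0$-discreteness of $\cd$.
\end{theorem*}

The harder half of \cite{YY} is the passage from $\cc$ to $\cd$. There an indecomposable object $X$ of $\cd$ is sent to a truncated minimal resolution. One has to show that this is indecomposable, by studying the radical of its endomorphism algebra, and then to estimate its size, by a subadditivity formula and an induction on composition factors. We reverse the direction of the map. For finiteness it suffices that $X$ is the truncation of \emph{some} indecomposable object of $\cc$ of controlled size. So we may resolve $X$ wastefully, by a number of copies of $M$ fixed in advance, and keep one indecomposable summand of the result. Both of the steps just mentioned then disappear. For the easier half we keep the argument of \cite{YY}.

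For a finite-dimensional algebra, a direct counting proof was given by Li \cite[Lemmas 2.4--2.6]{L}, who traces the statement to Vossieck \cite{V} and Bautista \cite{B}. It bounds the terms of minimal complexes of projective modules degree by degree, and our Lemma~\ref{lem:cover} is a counterpart of that bound which needs neither complexes nor minimality. In the same special case, the functor we use is known to be full and dense on complexes of projectives in a suitable range of degrees, see Gupta \cite[Proposition 3.1]{G}.

The note is organised as follows. Section~\ref{s:prelim} fixes notation. Section~\ref{s:ST} contains the definitions and three short lemmas. In Section~\ref{s:proof} we prove the theorem and compare the proof with the original one.

Throughout, $k$ is an arbitrary field and $\Sigma$ is the shift functor. Numbered references to \cite{AMY,L,YY} are to the arXiv versions.

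\section{Preliminaries}\label{s:prelim}

This section only collects standard notation and facts. Let $\ct$ be a triangulated $k$-category.

\subsection{Triangulated categories}
For classes of objects $\cx$ and $\cy$, the class $\cx\ast\cy$ consists of the objects $E$ occurring in a triangle $X\to E\to Y\to\Sigma X$ with $X\in\cx$ and $Y\in\cy$. The operation $\ast$ is associative. We write $\add(M)$ for the category of direct summands of finite direct sums of copies of $M$, and $\thick(M)$ for the thick subcategory generated by $M$. The object $M$ is a \emph{silting object} of $\thick(M)$ if $\Hom(M,\Sigma^pM)=0$ for all $p>0$.

A morphism $f\colon N\to X$ with $N\in\add(M)$ is a \emph{right $\add(M)$-approximation} if $\Hom(M,f)$ is surjective. It is \emph{minimal} if every endomorphism $e$ of $N$ with $fe=f$ is invertible. In a Hom-finite Krull--Schmidt category minimal right $\add(M)$-approximations exist and are unique up to isomorphism.

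\subsection{Grothendieck groups}
If $\mathcal{H}$ is an abelian category whose objects have finite length, then $K_0(\mathcal{H})$ is free on the simple objects, and $\udim(X)$ denotes the class of $X$. If $\add(M)$ is Krull--Schmidt, then its split Grothendieck group $K_0^{\mathrm{sp}}(\add(M))$ is free on the indecomposable summands of $M$. The class $\usum(N)$ of $N\in\add(M)$ determines $N$ up to isomorphism.

\subsection{$t$-structures}
Let $(\ct^{\leq0},\ct^{\geq0})$ be a $t$-structure on $\ct$ \cite{BBD}, and put $\ct^{\leq p}=\Sigma^{-p}\ct^{\leq0}$ and $\ct^{\geq p}=\Sigma^{-p}\ct^{\geq0}$. For $X\in\ct$ and $l\in\mathbb{Z}$ there is, up to isomorphism, exactly one triangle
\begin{equation}\label{eq:truncation}
\sigma^{\leq l-1}X\longrightarrow X\longrightarrow\sigma^{\geq l}X\longrightarrow\Sigma\sigma^{\leq l-1}X
\end{equation}
with first term in $\ct^{\leq l-1}$ and third term in $\ct^{\geq l}$. The \emph{truncation functor} $\sigma^{\geq l}$ is additive and left adjoint to the inclusion of $\ct^{\geq l}$. The functors $\sigma^p=\Sigma^p\sigma^{\leq p}\sigma^{\geq p}$ take values in the \emph{heart} $\ct^{\leq0}\cap\ct^{\geq0}$, which is abelian.

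\section{ST-triples and discreteness}\label{s:ST}

In this section we recall the notions entering the theorem and prove the auxiliary results.

\subsection{ST-triples}
Let $\cc$ and $\cd$ be thick subcategories of $\ct$ and let $M$ be a silting object of $\cc=\thick(M)$. For $X\in\ct$ and $p\in\mathbb{Z}$ put
\[
H^p(X)=\Hom(\Sigma^{-p}M,X),\qquad h^p(X)=\dim_kH^p(X).
\]
Following \cite[Definition 4.3]{AMY}, we call $(\cc,\cd,M)$ an \emph{ST-triple} inside $\ct$ if
\begin{itemize}
\item[(ST1)] $h^0(X)<\infty$ for all $X\in\ct$;
\item[(ST2)] $\ct^{\leq0}=\{X\mid H^p(X)=0\ \forall p>0\}$ and $\ct^{\geq0}=\{X\mid H^p(X)=0\ \forall p<0\}$ form a $t$-structure on $\ct$;
\item[(ST3)] $\ct=\bigcup_p\ct^{\leq p}$ and $\cd=\bigcup_p\ct^{\geq p}$.
\end{itemize}
We fix such a triple from now on. As in \cite{YY}, the category $\cc$ is Hom-finite and Krull--Schmidt \cite[Remark 4.4(d)]{AMY}: Hom-finiteness comes from (ST1), and idempotents are understood to split. The definition of $M$-discreteness already presupposes this, and it is the only property of ST-triples that our proof quotes.

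An object $X$ with $H^p(X)=0$ for all $p$ lies in $\ct^{\leq0}\cap\ct^{\geq1}$, so it is zero. The long exact sequence of \eqref{eq:truncation} shows that
\begin{equation}\label{eq:H-of-truncation}
h^p(\sigma^{\geq l}X)=h^p(X)\quad\text{for }p\geq l,
\end{equation}
and likewise that $h^0(\sigma^pX)=h^p(X)$. Since $M$ is silting, $\Sigma^{-p}M\in\ct^{\leq p}$.

\begin{lemma}\label{lem:step}
Let $\Sigma^{-r}N\xrightarrow{f}X\to X'\to\Sigma^{1-r}N$ be a triangle with $N\in\add(M)$ and $X\in\ct^{\leq r}$. Then $f$ is a right $\add(\Sigma^{-r}M)$-approximation if and only if $X'\in\ct^{\leq r-1}$.
\end{lemma}
\begin{proof}
By the long exact sequence, $H^p(X')=0$ for $p>r$, and $H^r(X')$ is the cokernel of $H^r(f)$.
\end{proof}

Call a class of objects of $\ct$ \emph{limited} if each function $h^p$ is bounded on it. A single object is limited by (ST1). If $\cx$ and $\cy$ are limited, then so is $\cx\ast\cy$, by the long exact sequence. The next lemma says that all objects of a limited class can be resolved with the same terms.

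\begin{lemma}\label{lem:cover}
Let $\cx\subseteq\ct^{\leq r}$ be limited and let $l\leq r$. There are $N^r,\ldots,N^l\in\add(M)$ such that
\[
\cx\subseteq\Sigma^{-r}N^r\ast\cdots\ast\Sigma^{-l}N^l\ast\ct^{\leq l-1}.
\]
\end{lemma}
\begin{proof}
Let $n$ bound $h^r$ on $\cx$ and put $N^r=M^{\oplus n}$. For $X\in\cx$, any $n$ vectors spanning $H^r(X)$ give a right $\add(\Sigma^{-r}M)$-approximation $\Sigma^{-r}N^r\to X$. By Lemma~\ref{lem:step} its cone lies in the limited class $\cx'=(\cx\ast\Sigma^{1-r}N^r)\cap\ct^{\leq r-1}$. Thus $\cx\subseteq\Sigma^{-r}N^r\ast\cx'$. Repeat with $\cx'$ in place of $\cx$.
\end{proof}

\subsection{Discretenesses}
We state the two notions of \cite{BPP} in the form used in \cite[Section 3.2]{YY}.

\subsubsection{With respect to the $t$-structure}
By (ST3) the $t$-structure restricts to a bounded one on $\cd$, with heart $\cd^0=\ct^{\leq0}\cap\ct^{\geq0}$. On $\cd^0$ the functor $H^0$ is exact and kills no non-zero object, so all objects of $\cd^0$ have finite length. Each simple object receives a non-zero morphism from $M$, hence from $\sigma^{\geq0}M\in\cd^0$. So there are only finitely many simple objects $S_1,\ldots,S_m$ up to isomorphism. For $X\in\cd$ put
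\[
\uDim(X)=(\udim\,\sigma^pX)_{p\in\mathbb{Z}}\in K_0(\cd^0)^{\oplus\mathbb{Z}}.
\]
If $x_i^p$ is the multiplicity of $S_i$ in $\sigma^pX$, then the exactness of $H^0$ gives
\begin{equation}\label{eq:dim}
h^p(X)=\sum_{i=1}^m x_i^p\,h^0(S_i),\qquad\text{where }h^0(S_i)\geq1.
\end{equation}

\begin{definition}
Let $\Ind^x\cd$ be the set of isomorphism classes of indecomposable $X\in\cd$ with $\uDim(X)=x$. We say that $\cd$ is \emph{$\cd^0$-discrete} if $\Ind^x\cd$ is finite for every $x\in K_0(\cd^0)^{\oplus\mathbb{Z}}$.
\end{definition}

\subsubsection{With respect to the silting object}
For $Y\in\cc$ choose $r$ with $Y\in\ct^{\leq r}$. Starting from $Y_r=Y$, form for $p=r,r-1,\ldots$ triangles
\[
\Sigma^{-p}M^p(Y)\longrightarrow Y_p\longrightarrow Y_{p-1}\longrightarrow\Sigma^{1-p}M^p(Y)
\]
whose first morphism is a minimal right $\add(\Sigma^{-p}M)$-approximation, and put $M^p(Y)=0$ for $p>r$. By Lemma~\ref{lem:step} we have $Y_p\in\ct^{\leq p}$. Up to isomorphism, the objects $M^p(Y)\in\add(M)$ do not depend on any choices. Put
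\[
\uSum(Y)=(\usum\,M^p(Y))_{p\in\mathbb{Z}}.
\]
This sequence is finitely supported, but we shall not need to know this in advance. If it is supported in $[l,r]$, then $Y_{l-1}\cong Y_p\in\ct^{\leq p}$ for all $p<l$. Hence $Y_{l-1}=0$ and
\begin{equation}\label{eq:tower}
Y\in\Sigma^{-r}M^r(Y)\ast\cdots\ast\Sigma^{-l}M^l(Y).
\end{equation}

\begin{definition}
Let $\Ind_u\cc$ be the set of isomorphism classes of indecomposable $Y\in\cc$ with $\uSum(Y)=u$. We say that $\cc$ is \emph{$M$-discrete} if $\Ind_u\cc$ is finite for every $u\in K_0^{\mathrm{sp}}(\add(M))^{\oplus\mathbb{Z}}$.
\end{definition}

The following variant of \cite[Corollary 3.6]{YY} is a converse to \eqref{eq:tower}.

\begin{lemma}\label{lem:summand}
Let $Y$ be a direct summand of an object $P\in\Sigma^{-r}N^r\ast\cdots\ast\Sigma^{-l}N^l$, where $N^p\in\add(M)$. Then $M^p(Y)$ is a direct summand of $N^p$ for $l\leq p\leq r$, and is zero for all other $p$.
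\end{lemma}
\begin{proof}
We use induction on the number of factors. If there are none, then $Y=P=0$. Otherwise $Y,P\in\ct^{\leq r}$, and we choose $i\colon Y\to P$ and $\pi\colon P\to Y$ with $\pi i=\id_Y$. Consider the triangles
\[
\xymatrix{
\Sigma^{-r}M^r(Y)\ar[r]^-{f}\ar@<-.6ex>[d]_{a} & Y\ar[r]\ar@<-.6ex>[d]_{i} & Y_{r-1}\ar[r]\ar@<-.6ex>[d]_{c} & {}\\
\Sigma^{-r}N^r\ar[r]^-{g}\ar@<-.6ex>[u]_{b} & P\ar[r]\ar@<-.6ex>[u]_{\pi} & P'\ar[r]\ar@<-.6ex>[u]_{d} & {}
}
\]
with $P'\in\Sigma^{1-r}N^{r-1}\ast\cdots\ast\Sigma^{-l}N^l\subseteq\ct^{\leq r-1}$. Both $f$ and $g$ are right $\add(\Sigma^{-r}M)$-approximations, the latter by Lemma~\ref{lem:step}. So $i$ and $\pi$ extend to morphisms of triangles $(a,i,c)$ and $(b,\pi,d)$. Since $fba=f$ and $f$ is minimal, $ba$ is invertible. Then so is $dc$, because $(ba,\id_Y,dc)$ is a morphism of triangles. Hence $M^r(Y)$ is a direct summand of $N^r$, and the induction hypothesis applies to the direct summand $Y_{r-1}$ of $P'$.
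\end{proof}

\section{Truncation compares the two discretenesses}\label{s:proof}

We keep the ST-triple $(\cc,\cd,M)$ of the previous section.

\begin{theorem}\label{thm:main}
The $M$-discreteness of $\cc$ is equivalent to the $\cd^0$-discreteness of $\cd$.
\end{theorem}

The two implications are Propositions~\ref{prop:C-to-D} and~\ref{prop:D-to-C}. Both use the functor $\sigma^{\geq l}$, first as a surjection and then as an injection.

\subsection{From $M$-discreteness to $\cd^0$-discreteness}

\begin{proposition}\label{prop:C-to-D}
Suppose that $\cc$ is $M$-discrete. Then $\Ind^x\cd$ is finite for every $x$.
\end{proposition}
\begin{proof}
Let $x$ be supported in $[l,r]$. By \eqref{eq:dim}, the objects of $\Ind^x\cd$ form a limited class in $\ct^{\geq l}\cap\ct^{\leq r}$. Lemma~\ref{lem:cover}, applied with $l-1$ in place of $l$, places all of them in $\cp\ast\ct^{\leq l-2}$ for a single class
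\[
\cp=\Sigma^{-r}N^r\ast\cdots\ast\Sigma^{1-l}N^{l-1}\subseteq\cc.
\]
So each $X\in\Ind^x\cd$ fits in a triangle $\Sigma^{-1}Z\to P\to X\to Z$ with $P\in\cp$ and $Z\in\ct^{\leq l-2}$. As $\Sigma^{-1}Z\in\ct^{\leq l-1}$ and $X\in\ct^{\geq l}$, this is the triangle \eqref{eq:truncation} for $P$, and $X\cong\sigma^{\geq l}P$. Since $\sigma^{\geq l}$ is additive and $X$ is indecomposable, $X\cong\sigma^{\geq l}Y$ for some indecomposable direct summand $Y$ of $P$.

By Lemma~\ref{lem:summand}, $\uSum(Y)$ lies in a finite set which depends only on $N^r,\ldots,N^{l-1}$. As $\cc$ is $M$-discrete, there are only finitely many possibilities for $Y$, and hence for $X$.
\end{proof}

\subsection{From $\cd^0$-discreteness to $M$-discreteness}

The argument in this direction is that of \cite[Proposition 4.4 and Corollary 4.5]{YY}.

\begin{proposition}\label{prop:D-to-C}
Suppose that $\cd$ is $\cd^0$-discrete. Then $\Ind_u\cc$ is finite for every $u$.
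\end{proposition}
\begin{proof}
Let $u$ be supported in $[l,r]$. By \eqref{eq:tower}, all objects of $\Ind_u\cc$ lie in a single class $\cp=\Sigma^{-r}N^r\ast\cdots\ast\Sigma^{-l}N^l$ with $N^p\in\add(M)$. This class is limited, is contained in $\ct^{\leq r}$, and satisfies $\Hom(\cp,\ct^{\leq l-1})=0$. The two outer terms of \eqref{eq:truncation} lie in $\ct^{\leq l-1}$, so for $Y,Y'\in\cp$ we have
\[
\Hom(Y,Y')\cong\Hom(Y,\sigma^{\geq l}Y')\cong\Hom(\sigma^{\geq l}Y,\sigma^{\geq l}Y'),
\]
the second isomorphism being the adjunction. Thus $\sigma^{\geq l}$ is fully faithful on $\cp$. Objects of $\Ind_u\cc$ have local endomorphism algebras, so $\sigma^{\geq l}$ maps $\Ind_u\cc$ injectively to the isomorphism classes of indecomposable objects of $\cd$.

By \eqref{eq:H-of-truncation} the image is a limited class in $\ct^{\geq l}\cap\ct^{\leq r}$, so by \eqref{eq:dim} the function $\uDim$ takes only finitely many values on it. As $\cd$ is $\cd^0$-discrete, the image is finite.
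\end{proof}

\subsection{Comparison with the original proof}

Besides Proposition~\ref{prop:D-to-C} and a form of Lemma~\ref{lem:summand}, we share with \cite{YY} the observation that $X$ is recovered by truncating a long enough piece of a resolution. It opens the proof of \cite[Proposition 4.7]{YY}. The following ingredients of that paper are no longer needed:
\begin{itemize}
\item[(a)] the indecomposability of truncated minimal resolutions, and the comparison of endomorphism algebras behind it \cite[Proposition 4.7]{YY};
\item[(b)] the description of morphisms from minimal resolutions to shifted simple objects (\cite[Proposition 4.9]{AMY}, \cite[Lemma 3.4(b),(c)]{YY}), on which (a) rests;
\item[(c)] the subadditivity of $\uSum$ along triangles \cite[Lemma 3.12]{YY}, the two comparison homomorphisms between Grothendieck groups, and the induction on composition factors;
\item[(d)] the co-$t$-structure on $\ct$ \cite[Proposition 4.17]{AMY}.
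\end{itemize}
They are replaced by Lemma~\ref{lem:cover} and the choice of a direct summand.

\begin{thebibliography}{9}

\bibitem{AMY}
T.~Adachi, Y.~Mizuno and D.~Yang, \emph{Discreteness of silting objects and $t$-structures in triangulated categories}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 1--42; arXiv:1708.08168.

\bibitem{B}
R.~Bautista, \emph{On derived tame algebras}, Bol. Soc. Mat. Mexicana (3) \textbf{13} (2007), 25--54.

\bibitem{BBD}
A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BPP}
N.~Broomhead, D.~Pauksztello and D.~Ploog, \emph{Discrete triangulated categories}, Bull. Lond. Math. Soc. \textbf{50} (2018), 174--188.

\bibitem{G}
E.~Gupta, \emph{$d$-term silting objects, torsion classes, and cotorsion classes}, arXiv:2407.10562.

\bibitem{L}
J.~Li, \emph{Algebra extensions and derived-discrete algebras}, arXiv:1904.07168.

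\bibitem{V}
D.~Vossieck, \emph{The algebras with discrete derived category}, J. Algebra \textbf{243} (2001), 168--176.

\bibitem{YY}
L.~Yao and D.~Yang, \emph{The equivalence of two discretenesses of triangulated categories}, arXiv:1811.03798.

\end{thebibliography}

\end{document}
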